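\documentclass[11pt, a4paper]{amsart}
\usepackage{times}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Asai}{Asai}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\T}{\mathsf{T}}

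\begin{document}
\title[$X^5-X-1$ and modular forms of weight one]{The splitting field of $X^5-X-1$ and modular forms of weight one: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khare, La Rosa and Wiese attached two modular forms of weight one to the polynomial $X^5-X-1$: a Katz form modulo~$5$ of level $19\cdot 151^2$, and a Hilbert form over $\QQ(\sqrt{19\cdot 151})$. We give short proofs of both of their theorems. In the first, a machine computation of a number field of degree~$48$ is replaced by the discriminant of a cubic and a parity argument. In the second, central extensions and character tables of $S_5$ are replaced by the remark that a transposition acts on the standard representation as the transpose acts on $2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ser03}, Serre studies how the number $N_p(f_n)$ of roots of $f_n(X)=X^n-X-1$ in $\FF_p$ varies with the prime~$p$. Let $\theta_n$ be the standard representation of $S_n$, realised on the hyperplane $\sum x_i=0$ of~$\CC^n$. If $p$ does not divide the discriminant of~$f_n$, then
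\begin{equation}\label{eq:Np}
N_p(f_n)=1+\tr\theta_n(\Frob_p).
\end{equation}
For $n=3$ and $n=4$, Serre expresses this trace through modular forms of weight one, of levels $23$ and~$283$.

\subsection*{$n=5$}
Khare, La Rosa and Wiese \cite{KLW23} treated the next case in two ways, and we reprove both of their main theorems. Write $G_M$ for the absolute Galois group of a number field~$M$, and $\chi_d$ for the character of $\QQ(\sqrt d)/\QQ$. The first theorem involves the group
\[ \cG=\{A\in\GL_2(\Fbar_5) \mid \det A=\pm1 \text{ and the class of $A$ lies in } \PGL_2(\FF_5)\}. \]
It is generated by the scalar $2$, of order~$4$, and the preimage of $\PGL_2(\FF_5)$ in $\SL_2(\Fbar_5)$. So it is the group called $4_-\PGL_2(\FF_5)$, or $C_4\cdot_6S_5$, in \cite{KLW23}.

\begin{theorem}[{\cite[Theorem 1.1]{KLW23}}]\label{thm:F}
Let $K$ be the splitting field of $f_5$ and $E=\QQ(\sqrt{19\cdot151})$. There exists a cuspidal Katz eigenform $F\in S_1(19\cdot151^2,\chi_{-19},\Fbar_5)$, with Galois representation $\rho:G_\QQ\to\GL_2(\Fbar_5)$, such that the following hold.
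\begin{enumerate}[(a)]
\item The conductor of $\rho$ is $19\cdot151^2$ and its image is~$\cG$. The associated projective representation has image $\PGL_2(\FF_5)\cong S_5$ and kernel~$G_K$.
\item No holomorphic modular form of weight one, of any level, reduces to~$F$.
\item The restriction $\rho|_{G_E}$ is unramified above $19$ and ramified above~$151$. Its twist by a suitable character $\delta$ of $G_E$ is unramified at every finite place.
\end{enumerate}
\end{theorem}

In \cite{KLW23}, the embedding problem for $\cG$ is analysed with the criterion of Quer \cite{Que95} and then solved by computer. A ray class field of the sextic resolvent field yields a polynomial of degree~$48$, and the ramification of $\rho$ is read off from this construction. We know of no other proof.

We start instead from an arbitrary lift of the projective representation and twist it. Away from $151$ the decomposition groups of $K/\QQ$ are cyclic, so the classical method of Tate and Serre \cite[\S6]{Ser77} gives the right inertia groups. At $151$ we need no local lift at all: oddness allows us to make the determinant equal to $\chi_{-19}$, and the determinant then dictates the inertia group. Unlike the computation, this argument does not produce an equation for the field cut out by~$\rho$.

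The second theorem is in characteristic zero and is not restricted to~$f_5$.

\begin{theorem}[{\cite[Theorem 1.2]{KLW23}}]\label{thm:Asai}
Let $K/\QQ$ be a totally imaginary Galois extension with group~$S_5$ whose quadratic subfield $E$ is real.
\begin{enumerate}[(a)]
\item There exist a Hilbert eigenform $G$ over $E$ of parallel weight one, with Galois representation $\eta:G_E\to\GL_2(\CC)$, and a character $\chi:G_\QQ\to\CC^\times$ such that
\[ \theta_5\cong\Asai_{G_E}^{G_\QQ}(\eta)\otimes\chi. \]
\item Let $\Pi$ be the Asai transfer of $G$ to $\GL_4(\AAA_\QQ)$, twisted by the Hecke character of~$\chi$. For all but finitely many primes~$p$,
\[ L_p(s,\Pi)^{-1}=\det\big(I-\theta_5(\Frob_p)p^{-s}\big). \]
\end{enumerate}
\end{theorem}

Under a local condition at~$5$, this is due to Calegari \cite{Cal13}. Both he and \cite{KLW23} realise a central extension of $S_5$ over $\QQ$ and recognise $\theta_5$ by character theory. Fornea \cite{For18} showed that one can even take $\chi=1$, by solving a non-central embedding problem with Poitou--Tate duality.

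Our proof rests on the isomorphism $\SO_4\cong(\SL_2\times\SL_2)/\{\pm1\}$. Its use for the quintic, in the form of the two rulings of the quadric $\sum x_i=\sum x_i^2=0$, goes back to Klein \cite{Kle84}. Its combination with Tate's theorem over a quadratic extension comes from Ramakrishnan's work on solvable Artin representations \cite{Ram02}, where both tensor factors are lifted and then compared in a case analysis. We avoid that comparison by making a transposition act as the transpose before anything is lifted.

For $f_5$, the two proofs combine to give the following answer to Serre's question.

\begin{corollary}\label{cor:Np}
There exists a Hilbert newform $G$ over $E=\QQ(\sqrt{19\cdot151})$ of parallel weight one and level one whose Hecke eigenvalues satisfy
\[ N_p(f_5)=1+\prod_{\fp\mid p}a_\fp(G)\qquad\text{for all primes } p\nmid 19\cdot151. \]
\end{corollary}

Forms of level one attached to $K/E$ were first obtained by Bryk \cite{Bry12}. The formula of \cite[Corollary~1.4]{KLW23}, which has an additional factor $\chi_{-151}(p)$, is recovered on twisting $G$ by~$\delta$.

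As in \cite{KLW23}, we quote Tate's theorem (Theorem~\ref{thm:Tate}) and three general automorphy theorems (Theorems \ref{thm:Serre}, \ref{thm:PS} and~\ref{thm:Ram}). What is simplified is the construction of the Galois representations to which these apply. No result of \cite{KLW23}, \cite{Que95}, \cite{Cal13} or \cite{For18} is used, and all calculations can be done by hand.

\section{Lifts of projective representations}

All Galois representations and characters in this note are continuous with finite image. We write $I_p\subset D_p\subset G_\QQ$ for an inertia group and a decomposition group at~$p$. The following is the usual consequence of the vanishing of $\mathrm H^2(G_M,\QQ/\ZZ)$.

\begin{theorem}[Tate, see {\cite[\S6, Theorem~4]{Ser77}}]\label{thm:Tate}
Let $M$ be a number field and let $k$ be $\CC$ or~$\Fbar_5$. Every projective representation $G_M\to\PGL_2(k)$ lifts to a representation $G_M\to\GL_2(k)$.
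\end{theorem}

This gives no control over ramification. Over $\QQ$ one gains some by twisting, as in \cite[\S6]{Ser77}.

\begin{lemma}\label{lem:twist}
Every $r:G_\QQ\to\PGL_2(\Fbar_5)$ has a lift $\rho$ with the following property: for each prime $p$ such that $r(D_p)$ is cyclic, $\rho(I_p)$ fixes a non-zero vector.
\end{lemma}

\begin{proof}
Let $\rho_0$ be any lift. If $r(D_p)$ is cyclic, then $\rho_0(D_p)$ is generated by scalars and one further matrix. So it stabilises a line, on which $D_p$ acts by a character. By the local Kronecker--Weber theorem, this character agrees on $I_p$ with a Dirichlet character $\lambda_p:G_\QQ\to\Fbar_5^\times$ of $p$-power conductor. We have $\lambda_p=1$ whenever $\rho_0$ is unramified at~$p$. Take $\rho=\rho_0\otimes\prod_p\lambda_p^{-1}$.
\end{proof}

\section{Solution by hand in characteristic $5$}\label{sec:five}

In this section $K$ is the splitting field of $f_5$ and $E=\QQ(\sqrt{19\cdot151})$. The discriminant of $f_5$ is $5^5-4^4=2869=19\cdot151$. Hence $K$ contains $E$, and no prime other than $19$ and $151$ ramifies in~$K$.

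\subsection{The ramified primes}

\begin{lemma}\label{lem:K}
The field $K$ is totally imaginary and $\Gal(K/\QQ)=S_5$. The inertia groups at $19$ and $151$ are each generated by a transposition. The decomposition group at every prime $p\ne151$ is cyclic.
\end{lemma}

\begin{proof}
Let $p\in\{19,151\}$ and let $a$ be a multiple root of $f_5$ modulo~$p$. Then $5a^4=1$ and $4a^5=-1$, so $a=-5/4\in\FF_p^\times$ and
\[ f_5\equiv X^5-5a^4X+4a^5=(X-a)^2(X^3+2aX^2+3a^2X+4a^3)\pmod p. \]
The cubic has discriminant $-200a^6\neq0$ and takes the value $10a^3\ne0$ at~$a$. Thus, modulo a prime of $K$ above~$p$, two roots of $f_5$ coincide and the other three are simple. Inertia can only exchange the first two, and it does so because $p$ ramifies in~$E$.

The decomposition group permutes the other three roots through the Galois group of the cubic over~$\FF_p$. Since $-200\equiv3^2\pmod{19}$, the decomposition group at $19$ lies in the cyclic group $S_2\times A_3$. At unramified primes it is generated by Frobenius.

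Finally, $f_5$ is irreducible modulo~$5$, being an Artin--Schreier polynomial, and a transitive subgroup of $S_5$ containing a transposition is~$S_5$. The squares of the roots of $f_5$ add up to zero, so the roots are not all real.
\end{proof}

\begin{lemma}\label{lem:delta}
There is a character $\delta:G_E\to\{\pm1\}$ that ramifies at the prime above $151$ and at no other finite place.
\end{lemma}

\begin{proof}
The algebraic integer $\beta=(151+5\sqrt{2869})/2$ has trace $151$ and norm $-151\cdot3^4$. Its valuation above $151$ is therefore~$1$. A prime above $3$ cannot divide both $\beta$ and its conjugate, as the trace is prime to~$3$, so there the valuation of $\beta$ is $0$ or~$4$. All other valuations are~$0$. Reducing the minimal polynomial modulo $4$ gives $\beta^2+\beta+1\equiv0$, so $\beta\equiv\beta^4$ is the square of a unit modulo~$4$. Hence $E(\sqrt\beta)/E$ is unramified above~$2$ as well, and we let $\delta$ be its character.
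\end{proof}

\subsection{A lift with determinant $\chi_{-19}$}

Fix an isomorphism $S_5\cong\PGL_2(\FF_5)$, and let $r:G_\QQ\to\PGL_2(\FF_5)$ be the resulting surjection with kernel~$G_K$.

\begin{proposition}\label{prop:rho}
There is a lift $\rho:G_\QQ\to\GL_2(\Fbar_5)$ of $r$ that has determinant $\chi_{-19}$ and is unramified at all primes $p\neq19,151$, such that
\begin{enumerate}[(i)]
\item $\rho(I_{19})$ is generated by a matrix with eigenvalues $1,-1$, and
\item $\rho(I_{151})$ is generated by a matrix with eigenvalues $2,-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\rho$ as in Lemma~\ref{lem:twist} and let $p\ne151$. By Lemma~\ref{lem:K}, the group $\rho(I_p)$ fixes a non-zero vector. So it contains no scalar other than~$1$ and maps isomorphically onto $r(I_p)$. This proves (i) and shows that $\rho$ is unramified at $p\ne19,151$.

Since $I_{19}$ has only one character of order~$2$, the character $\psi=\chi_{-19}\det\rho$ is unramified at all primes $p\ne151$. It is also even. Indeed, for a complex conjugation $c$ we have $r(c)\ne1$, so $\rho(c)$ is a non-scalar involution and $\det\rho(c)=-1=\chi_{-19}(c)$. By Kronecker--Weber, $\psi$ therefore factors through some $(\ZZ/151^m\ZZ)^\times/\{\pm1\}$. This group has odd order, so $\psi=\varphi^2$ for a power $\varphi$ of~$\psi$. Replacing $\rho$ by $\rho\otimes\varphi^{-1}$ makes the determinant $\chi_{-19}$ and changes nothing on $I_p$ for $p\neq151$.

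Now $\rho(I_{151})$ lies in $\SL_2(\Fbar_5)$ and has projective image of order~$2$, so it has at most $4$ elements. Let $A$ be a non-scalar one. As $A^2=\tr(A)A-1$ is scalar, we get $\tr A=0$ and $A^2=-1$. This proves~(ii).
\end{proof}

The modular form is supplied by the weight one case of Serre's conjecture.

\begin{theorem}[{\cite{KW09}, \cite{Kis09}, \cite[Theorem~4.5]{Edi92}, \cite{CV92}}]\label{thm:Serre}
Let $\ell$ be an odd prime and let $\rho:G_\QQ\to\GL_2(\Fbar_\ell)$ be odd, irreducible and unramified at~$\ell$, of conductor~$N$. Then $\rho$ is attached to a Katz eigenform in $S_1(N,\det\rho,\Fbar_\ell)$.\footnote{The work of Coleman and Voloch covers the case where $\rho(\Frob_\ell)$ has a repeated eigenvalue. This is the case here, as $\Frob_5$ is a $5$-cycle.}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $\rho$ be as in Proposition~\ref{prop:rho}. It is odd, and it is irreducible because its image is not solvable. It is tamely ramified, with inertia invariants of codimension $1$ at $19$ and $2$ at~$151$. So its conductor is $19\cdot151^2$, and Theorem~\ref{thm:Serre} gives~$F$.

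(a) It remains to find the image of~$\rho$. This is a subgroup of $\cG$ that surjects onto $\PGL_2(\FF_5)$. The only quadratic subfield of $K$ is~$E$, so $\chi_{-19}$ is non-trivial on~$G_K$. Hence the image contains a scalar of determinant $-1$, that is,~$\pm2$. This scalar generates the kernel of $\cG\to\PGL_2(\FF_5)$, so the image is~$\cG$.

(b) Suppose that $F$ is the reduction of a holomorphic form of weight one. By \cite[Lemme~6.11]{DS74}, there is a holomorphic eigenform of weight one whose eigenvalues at almost all primes reduce to those of~$F$. Its Artin representation \cite[Th\'eor\`eme~4.1]{DS74} reduces to $\rho$, by Chebotarev and Brauer--Nesbitt. Thus $S_5$ is a quotient of a finite subgroup of $\PGL_2(\CC)$. This is impossible, since such a subgroup is solvable or isomorphic to~$A_5$.

(c) Let $p\in\{19,151\}$. As transpositions are odd, the inertia group $I_p\cap G_E$ is the kernel of~$r|_{I_p}$. Its image under $\rho$ thus consists of the scalars in $\rho(I_p)$, namely $\{1\}$ for $p=19$ and $\{\pm1\}$ for $p=151$. Since $I_{151}\cap G_E$ has only one character of order~$2$, it acts through the character $\delta$ of Lemma~\ref{lem:delta}. Therefore $\rho|_{G_E}\otimes\delta$ is unramified at every finite place.
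\end{proof}

\section{Solution via the orthogonal group}

\subsection{The standard representation on $2\times2$ matrices}

Now let $K/\QQ$ be any $S_5$-extension and $E$ its quadratic subfield. Let $\eta:G_E\to\GL_2(\CC)$ be a representation and choose $g\in G_\QQ\setminus G_E$. By definition, $\Asai(\eta)=\Asai_{G_E}^{G_\QQ}(\eta)$ is the representation of $G_\QQ$ on $\CC^2\otimes\CC^2=\mathrm M_2(\CC)$ given by
\begin{equation}\label{eq:asai}
h\cdot X=\eta(h)\,X\,\eta(g^{-1}hg)^\T\quad(h\in G_E),\qquad g\cdot X=\eta(g^2)\,X^\T.
\end{equation}
Its isomorphism class does not depend on~$g$.

\begin{proposition}\label{prop:asai}
There is an embedding $\alpha:A_5\to\PGL_2(\CC)$ with the following property. For every lift $\eta$ of $G_E\twoheadrightarrow A_5\xrightarrow{\alpha}\PGL_2(\CC)$, there is a character $\chi$ of $G_\QQ$ with $\theta_5\cong\Asai(\eta)\otimes\chi$.
\end{proposition}

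\begin{proof}
The representation $\theta_5$ preserves the non-degenerate quadratic form $\sum x_i^2$, and the transposition $t=(1\,2)$ acts as a reflection. The map $X\mapsto X^\T$ is a reflection of $\mathrm M_2(\CC)$ for the quadratic form~$\det$. In each case, the space is the orthogonal sum of the eigenspaces for $1$ and~$-1$, of dimensions $3$ and~$1$. Non-degenerate complex quadratic spaces of equal dimension are isometric. We may therefore identify the two spaces in such a way that $\theta_5(t)X=X^\T$.

The group $\SO(\mathrm M_2(\CC),\det)$ consists of the maps $X\mapsto AXB^\T$ with $A,B\in\SL_2(\CC)$, the pair $(A,B)$ being unique up to a common sign. For $s\in A_5$ we can thus write $\theta_5(s)X=AXB^\T$, and we let $\alpha(s)$ be the class of $A$ in $\PGL_2(\CC)$. This defines a homomorphism. Since $\theta_5(tst)X=BXA^\T$, the class of $B$ is $\alpha(tst)$. In particular, $\alpha$ is non-trivial because $\theta_5(A_5)$ is not scalar. As $A_5$ is simple, $\alpha$ is injective.

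Choose $g$ above~$t$, so that $\eta(g^2)$ is scalar. Comparing the last two paragraphs with \eqref{eq:asai}, we see that $\theta_5$ and $\Asai(\eta)$ agree up to scalars at $g$ and on~$G_E$. So they define the same homomorphism $G_\QQ\to\PGL_4(\CC)$, and hence differ by a character.
\end{proof}

\subsection{Passage to automorphic forms}

We need the following two theorems.

\begin{theorem}[Pilloni--Stroh {\cite[Th\'eor\`eme~0.3]{PS16}}]\label{thm:PS}
Over a totally real field~$E$, every irreducible and totally odd representation $\eta:G_E\to\GL_2(\CC)$ is attached to a cuspidal Hilbert newform of parallel weight one.
\end{theorem}

\begin{theorem}[Ramakrishnan \cite{Ram02}]\label{thm:Ram}
For a quadratic field $E$ and a cuspidal automorphic representation $\pi$ of $\GL_2(\AAA_E)$, the Asai transfer $\Asai(\pi)$ is an automorphic representation of $\GL_4(\AAA_\QQ)$.
\end{theorem}

Here $\Asai(\pi)$ is defined place by place, by tensor induction of the local parameters of~$\pi$. So if $\pi$ is attached to~$\eta$, the Satake parameter of $\Asai(\pi)$ at almost every $p$ is the class of $\Asai(\eta)(\Frob_p)$.

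\begin{proof}[Proof of Theorem~\ref{thm:Asai}]
Theorem~\ref{thm:Tate}, applied over~$E$, provides a lift $\eta$ as in Proposition~\ref{prop:asai}. It is irreducible because its projective image is~$A_5$. Every complex conjugation $c$ lies in $G_E$ and has non-trivial image in~$A_5$. So $\eta(c)$ is a non-scalar involution and has determinant~$-1$. Theorem~\ref{thm:PS} now gives $G$, and Proposition~\ref{prop:asai} gives~(a). By Theorem~\ref{thm:Ram}, $\Pi$ is automorphic. Its Satake parameter at almost every $p$ is the class of $(\Asai(\eta)\otimes\chi)(\Frob_p)$, which by (a) is that of $\theta_5(\Frob_p)$. This is~(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Np}]
We return to the notation of \S\ref{sec:five}. Both $\SL_2(\FF_5)$ and the preimage of $\alpha(A_5)$ in $\SL_2(\CC)$ are the unique non-split double cover of $A_5=\PSL_2(\FF_5)$. So $\alpha$ lifts to an embedding $j:\SL_2(\FF_5)\to\SL_2(\CC)$. We extend $j$ to $\rho(G_E)=\FF_5^\times\cdot\SL_2(\FF_5)$ by sending the scalar $2$ to the scalar~$\sqrt{-1}$. In the preceding proof we may then take $\eta=j\circ(\rho|_{G_E}\otimes\delta)$, which is unramified at every finite place.

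By \eqref{eq:asai}, for $h\in G_E$ and any $g\in G_\QQ\setminus G_E$ we have
\begin{equation}\label{eq:trace}
\tr\Asai(\eta)(h)=\tr\eta(h)\cdot\tr\eta(g^{-1}hg),\qquad \tr\Asai(\eta)(g)=\tr\eta(g^2).
\end{equation}
At $p\ne19,151$ both $\theta_5$ and $\Asai(\eta)$ are unramified, hence so is~$\chi$. For $p\in\{19,151\}$ and $g\in I_p\setminus G_E$ we have $\eta(g^2)=1$, so $\tr\Asai(\eta)(g)=2=\tr\theta_5(g)$ and $\chi(g)=1$. Such elements generate~$I_p$. Thus $\chi$ is unramified at all primes, which forces $\chi=1$.

The level of a newform of weight one is the conductor of its Artin representation, and the two have the same $L$-function (see \cite{RT83}; the argument is that of \cite[Th\'eor\`eme~4.6]{DS74}). So $G$ has level one and $a_\fp(G)=\tr\eta(\Frob_\fp)$ for all~$\fp$. The corollary now follows from \eqref{eq:Np} and~\eqref{eq:trace}.
\end{proof}

If $\eta$ is replaced by $\eta\otimes\delta$ in this proof, the only change in the computation of $\chi$ is that $\eta(g^2)=-1$ for $g\in I_{151}\setminus G_E$. One then finds $\chi=\chi_{-151}$, which gives the formula of \cite[Corollary~1.4]{KLW23}.

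\end{document}
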